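\documentclass[a4paper]{scrartcl}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\sharpP}{\ensuremath{\mathrm{\#P}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Part}{\mathrm{Part}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\br}[1]{\langle#1\rangle}

\title{Computing Hurwitz numbers and intersection numbers on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hurwitz's problem of counting the transitive factorizations of a given permutation into $r$ transpositions, and we prove that it is \sharpP-complete for unary input. The same holds for monotone Hurwitz numbers, and for double Hurwitz numbers already in genus zero. We also prove that it is \sharpP-hard to compute the Witten--Kontsevich intersection numbers $\br{\tau_{d_1}\cdots\tau_{d_n}}_g$, again for unary input.

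The reduction for monotone Hurwitz numbers develops an interpolation argument of Curticapean, Dell, and Roth, which recovers one hard unknown from a linear system of deficient rank. Our hard unknown is found in the coefficient of a pole of maximum order, either of a rational function or at a prime. Along the way, we obtain a closed formula for this coefficient in the $n$-point functions of intersection numbers.
\end{abstract}

\section{Introduction}

The \sharpP-hardness of the permanent~\cite{Val} is the accepted explanation for the lack of an efficient formula that counts perfect matchings. For the special numbers of algebraic combinatorics and enumerative geometry, such explanations are difficult to obtain. Their input is merely a list of integers, and when these are written in unary, there is no obvious place to attach a gadget. Pak's survey~\cite{Pak} collects many open hardness questions of this kind. Hardness for unary input is known for the characters of the symmetric group~\cite{IPP}, and it was very recently shown for contingency tables~\cite{Margins}.

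In this paper, we consider two of the most studied families of such numbers. \emph{Hurwitz numbers} count branched covers of the sphere and date back to 1891~\cite{Hur}. \emph{Intersection numbers} on the moduli spaces of curves are the subject of Witten's conjecture~\cite{Wit}, proved by Kontsevich~\cite{Kon}. Many recursions and explicit formulas are known for both families, but none gives a polynomial-time algorithm. As far as we know, no hardness result was known for either family. We settle both cases by proving \sharpP-hardness. Throughout, input integers are unary, and hardness refers to polynomial-time Turing reductions.

\subsection{Counting factorizations into transpositions}

Let $\sigma\in S_d$ have cycle type $\mu=(\mu_1,\dots,\mu_\ell)$. A \emph{factorization} of length $r$ is a sequence of transpositions with $(a_1\,b_1)\cdots(a_r\,b_r)=\sigma$, written with $a_j<b_j$. It is \emph{transitive} if the edges $a_jb_j$ form a connected graph on $\{1,\dots,d\}$. We write $A_r(\mu)$ for the number of all factorizations and $H_r(\mu)$ for the number of transitive ones.

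\subsubsection{Classical Hurwitz numbers}

Up to an elementary factor, $H_r(\mu)$ is the Hurwitz number of genus $g$, where $r=2g-2+d+\ell$. In genus zero, Hurwitz's formula $H_r(\mu)=r!\,d^{\ell-3}\prod_i\mu_i^{\mu_i}/(\mu_i-1)!$ applies~\cite{Hur,GJ}. In general, the ELSV formula~\cite{ELSV} expresses $H_r(\mu)$ as an integral over a moduli space of curves. Our first result rules out an efficient formula for all genera, unless $\mathrm{FP}=\sharpP$.

\begin{theorem}\label{thm:hurwitz}
Given $\mu$ and $r$, it is \sharpP-complete to compute $H_r(\mu)$. The same holds for $A_r(\mu)$.
\end{theorem}

In particular, the transition probabilities of the random transposition shuffle are \sharpP-hard to compute.

Our approach resembles, and in the monotone case adapts, the proof by Curticapean, Dell, and Roth~\cite{CDR} that counting $k$-matchings is hard in line graphs. That class is too rigid for the usual inclusion--exclusion reduction. They therefore pad the input with a variable number of dummy vertices and obtain linear equations whose coefficients are falling factorials. The system is rank-deficient, but an inspection of its coefficients from the top degree downwards shows that the hard unknown is determined.

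We face a similar system. By varying $r$, we obtain linear equations for the character values $\chi^\lambda(\mu)$, or for products of such values. There are superpolynomially many unknowns, while the rank is $O(d^2)$. As in~\cite{CDR}, we give up on solving the system and design the input so that one extreme coefficient counts the solutions of a hard problem. The interpolation lemma of~\cite{CDR} does not apply to our systems, so we prove replacements for it.

\subsubsection{Monotone Hurwitz numbers}

The method takes its simplest form for \emph{monotone} factorizations, which are those with $b_1\le\dots\le b_r$. We count them by $\vec A_r(\mu)$ and, in the transitive case, by $\vec H_r(\mu)$. The latter are the monotone Hurwitz numbers of Goulden, Guay-Paquet, and Novak~\cite{GGN}. The former give the series expansion of the Weingarten function $\Wg(\mu,N)$, which governs the moments of a Haar-random unitary $N\times N$ matrix~\cite{CS,MN}.

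\begin{theorem}\label{thm:monotone}
The functions $\vec H_r(\mu)$ and $\vec A_r(\mu)$ are \sharpP-complete, and $\Wg(\mu,N)$ is \sharpP-hard.
\end{theorem}

We prove this in \S\ref{sec:monotone}. Here the coefficients of the linear system are reciprocals of falling factorials, and the hard unknown belongs to a pole of maximum order. The generating functions of classical Hurwitz numbers have no poles in their variable. For Theorem~\ref{thm:hurwitz}, we instead pad the input up to a prime $p$ and look for the highest power of $p$ in a denominator; see \S\ref{sec:hurwitz}. Padding up to a prime, followed by Chinese remaindering, was used by Brightwell and Winkler~\cite{BW} for linear extensions.

\subsubsection{Double Hurwitz numbers in genus zero}

Let $\nu$ be a second cycle type with $\ell'$ parts, and let $r=\ell+\ell'-2$. We write $D(\mu,\nu)$ for the number of sequences of transpositions $t_1,\dots,t_r$ such that $t_1\cdots t_r\sigma$ has type $\nu$ and $\sigma,t_1,\dots,t_r$ generate a transitive group. Up to normalization, these are the double Hurwitz numbers of genus zero. They are piecewise polynomial, and their wall-crossing behavior is known~\cite{GJV,SSV}. Nevertheless, Hurwitz's formula has no efficient extension to them unless $\mathrm{FP}=\sharpP$.

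\begin{theorem}\label{thm:double}
The function $D(\mu,\nu)$ is \sharpP-complete.
\end{theorem}

\subsection{Computing intersection numbers}

Let $\psi_i$ be the cotangent line class at the $i$-th marked point on the moduli space $\overline{\mathcal M}_{g,n}$ of stable curves. The Witten--Kontsevich numbers are the rationals
\[
\br{\tau_{d_1}\cdots\tau_{d_n}}_g=\int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
They are zero unless $2g-2+n>0$, all $d_i\ge0$, and $\sum_i d_i=3g-3+n$. They can be computed by recursions~\cite{DVV,LX2}, or by closed formulas that sum over all cyclic orders of the $n$ points~\cite{BDY}.

\begin{theorem}\label{thm:wk}
Given $g$ and $d_1,\dots,d_n$, it is \sharpP-hard to compute $\br{\tau_{d_1}\cdots\tau_{d_n}}_g$. After multiplication by $8^{2g-2+n}\prod_i(2d_i+1)!!$, this function is \sharpP-complete.
\end{theorem}

Up to elementary factors, these numbers are the top-degree coefficients of Mirzakhani's Weil--Petersson volume polynomials~\cite{Mir}. Computing a prescribed coefficient of those polynomials is therefore \sharpP-hard as well.

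The proof in \S\ref{sec:wk} again isolates a pole of maximum order at a prime. The closest earlier work is by Liu and Xu~\cite{LX1}, who determined the largest power of each prime that occurs in a denominator of genus $g$. We need the coefficient of this power. In the range relevant to us, Proposition~\ref{prop:pole} expresses it as an explicit sum over set partitions.

\section{Preliminaries}

We write $(y)_t=y(y-1)\cdots(y-t+1)$, and $\Part(S)$ denotes the set of partitions of a set $S$. A rational number is \emph{$p$-integral} if the prime $p$ does not divide its denominator. This notion and congruences modulo $p$ extend to polynomials coefficientwise. By Lucas's theorem, a multinomial coefficient vanishes modulo $p$ unless its lower entries add up without carries in base $p$. If they do, it is congruent to the product of the multinomial coefficients of the digits.

The box in row $i$ and column $j$ of a Young diagram $\lambda\vdash d$ has \emph{content} $j-i$, and $c(\lambda)$ is the sum of all contents. We have $|c(\lambda)|\le\binom d2$, and only $\lambda=(d)$ attains $c(\lambda)=\binom d2$. Let $\chi^\lambda$ be the irreducible character of $S_d$ indexed by $\lambda$, and let $f^\lambda=\chi^\lambda(1^d)$. We define
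\[
Z(\mu,\nu)=\sum_{\lambda\vdash d}\chi^\lambda(\mu)\chi^\lambda(\nu)\,q^{c(\lambda)}
\qquad\text{and}\qquad
\Phi_\mu(y)=\frac1{d!}\sum_{\lambda\vdash d}\frac{f^\lambda\chi^\lambda(\mu)}{\prod_i(y+i-1)_{\lambda_i}}.
\]
The denominator on the right has one factor $y-c$ for each box of content $c$. The following formulas are standard~\cite{Oko,MN,CS}.

\begin{fact}\label{fact:char}
Let $\sigma\in S_d$ have type $\mu$, and let $q=e^\theta$. Let $z_\nu$ be the order of the centralizer of a permutation of type $\nu$.
\begin{enumerate}
\item[(i)] The number of sequences of $r$ transpositions for which $t_1\cdots t_r\sigma$ has type $\nu$ is the coefficient of $\theta^r/r!$ in $Z(\mu,\nu)/z_\nu$. In particular, $\sum_r A_r(\mu)\theta^r/r!=Z(\mu,1^d)/d!$.
\item[(ii)] We have $\sum_r\vec A_r(\mu)\,y^{-d-r}=\Phi_\mu(y)$, and $\Wg(\mu,N)=(-1)^d\Phi_\mu(-N)$ for $N\ge d$.
\end{enumerate}
\end{fact}

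We index the parts of $\mu$ by a set $S$. For $B\subseteq S$, let $\mu_B=(\mu_i)_{i\in B}$, and let $|\mu_B|$ be the sum of these parts. Put $\epsilon(\pi)=(-1)^{|\pi|-1}(|\pi|-1)!$ for $\pi\in\Part(S)$.

\begin{fact}\label{fact:conn}
With $q=e^\theta$, we have
\begin{align}
d!\sum_r H_r(\mu)\frac{\theta^r}{r!}&=\sum_{\pi\in\Part(S)}\epsilon(\pi)\,\frac{d!}{\prod_{B\in\pi}|\mu_B|!}\prod_{B\in\pi}Z(\mu_B,1^{|\mu_B|})=:V_\mu(q),\label{eq:V}\\
\sum_r\vec H_r(\mu)\,y^{-d-r}&=\sum_{\pi\in\Part(S)}\epsilon(\pi)\prod_{B\in\pi}\Phi_{\mu_B}(y)=:\Psi_\mu(y).\label{eq:Psi}
\end{align}
\end{fact}
\begin{proof}
The components of the graph of a factorization are unions of cycles of $\sigma$. The factorization is a shuffle of transitive factorizations, one for each component. Without monotonicity, every shuffle is allowed, so exponential generating functions multiply. Monotone factorizations of the components have exactly one monotone shuffle, so ordinary generating functions multiply. Both formulas follow by M\"obius inversion on $\Part(S)$.
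\end{proof}

All of our reductions start from the same packing problem.

\begin{definition}\label{def:pack}
A \emph{packing instance} is a set $S$ of $2k$ \emph{items} with sizes $u_i$ and $k$ \emph{bins} with capacities $v_j$, where $k\ge1$. All sizes and capacities are positive multiples of $2k$. We require $v_j/3<u_i<v_j$ for all $i,j$, and $\sum_i u_i=\sum_j v_j=:W$.

For $B\subseteq S$, let $\beta(B)$ be the number of bins in $B$. Let $\delta(B)$ be the total size of the items in $B$ minus the total capacity of the bins in $B$. We call $B$ \emph{full} if $\beta(B)=1$ and $\delta(B)=0$. Finally, $\Sol(B)$ is the number of partitions of $B$ into full sets.
\end{definition}

A full set contains exactly two items. Every $\delta(B)$ is a multiple of $2k$ with $|\delta(B)|\le W$, and $W\ge4k^2$. The next reduction follows the pattern of the classical one for \textsc{4-Partition}~\cite{GaJo}.

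\begin{lemma}\label{lem:pack}
Computing $\Sol(S)$ for a given packing instance is \sharpP-hard.
\end{lemma}
\begin{proof}
We reduce from counting perfect matchings in a bipartite graph~\cite{Val}. Suppose that the graph has $k$ edges and no isolated vertices, and that each side is numbered $1,\dots,n$. Put $M=2n+1$. Every vertex $w$ receives $\deg(w)$ items, of which exactly one is \emph{active}.
\begin{itemize}
\item The items of a left vertex $a$ have size $2M^3+aM^2$, plus $1$ for the active item.
\item The items of a right vertex $b$ have size $3M^3+bM$, plus $1$ for each inactive item.
\item Each edge $ab$ is a bin of capacity $5M^3+aM^2+bM+1$.
\end{itemize}
After multiplying all numbers by $2k$, this is a packing instance. Compare digits in base $M$ before the multiplication. A bin $ab$ is filled precisely by an item of $a$ together with an item of $b$, where both or neither are active. The bins with active items thus form a perfect matching. Each perfect matching arises from exactly $\prod_w(\deg(w)-1)!$ partitions into full sets.
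\end{proof}

A prime $p$ is \emph{admissible} if $p>10W$. Since $\Sol(S)\le k^{2k}$, the residues of $\Sol(S)$ modulo the first $2k$ admissible primes determine it. By Chebyshev's bounds, these primes are polynomially bounded in $W$. It therefore suffices to compute $\Sol(S)\bmod p$ for admissible $p$ in time polynomial in $p$.

\section{Monotone Hurwitz numbers}\label{sec:monotone}

In this section, we prove Theorem~\ref{thm:monotone}. We first show that polynomially many oracle queries determine the rational functions $\Phi_\mu$ and $\Psi_\mu$.

\begin{lemma}\label{lem:interpol}
We can compute $\Psi_\mu$ in polynomial time with an oracle for $\vec H$. We can compute $\Phi_\mu$ in polynomial time with an oracle for either $\vec A$ or $\Wg$.
\end{lemma}
\begin{proof}
Let $\Delta(y)=\bigl((y+d)_{2d+1}\bigr)^d$. After expanding the products in~\eqref{eq:Psi}, each term of $\Psi_\mu$ or $\Phi_\mu$ is a constant divided by $d$ factors $y-c$ with integers $|c|<d$. Hence $\Delta\Psi_\mu$ and $\Delta\Phi_\mu$ are polynomials of degree at most $2d^2$. To find them, we query the coefficients of the series for $r=0,\dots,2d^2$, multiply by $\Delta$, and discard negative powers of $y$. Alternatively, we interpolate $\Delta\Phi_\mu$ from $2d^2+1$ values $\Wg(\mu,N)$ with $N>d$.
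\end{proof}

The order of the pole that $\lambda$ contributes at $y=c$ is its number of boxes of content $c$. These boxes lie on a diagonal, which gives the following fact.

\begin{fact}\label{fact:diag}
If $\lambda$ has $a$ boxes of content $c\ge0$, then it contains the rectangle with $a$ rows and $a+c$ columns.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
The two counting functions clearly lie in \sharpP. Given a packing instance, let $b=3W$. Put $\mu_i=u_i$ for items and $\mu_j=b-v_j$ for bins. Then $|\mu_B|=\beta(B)b+\delta(B)$. In particular, $d=kb$, and $|\mu_B|=b$ holds if and only if $B$ is full.

We begin with the transitive case. A term in the expansion of~\eqref{eq:Psi} is given by a set partition $\pi$ and diagrams $\lambda_B\vdash|\mu_B|$ for $B\in\pi$. Let $a_B$ be the number of boxes of content $b-1$ in $\lambda_B$. By Fact~\ref{fact:diag},
\[
|\mu_B|\ \ge\ a_B(a_B+b-1)\ \ge\ a_Bb .
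\]
Since $|\mu_B|>0$, equality holds throughout only if $a_B=1$ and $\lambda_B=(b)$. Summing over $B$ shows that the pole at $y=b-1$ has order at most $k$. The order is $k$ exactly when all blocks are full and all diagrams equal $(b)$. Each block then contributes $1/(b!\,(y)_b)$, and so
\[
\lim_{y\to b-1}(y-b+1)^k\,\Psi_\mu(y)=\frac{(-1)^{k-1}(k-1)!}{\bigl(b!\,(b-1)!\bigr)^k}\cdot\Sol(S).
\]
By Lemmas~\ref{lem:pack} and~\ref{lem:interpol}, the function $\vec H$ is \sharpP-hard.

For $\Phi_\mu$, we use the pole at $y=b-k$. If $\lambda\vdash kb$ has $a$ boxes of content $b-k$, then $a(a+b-k)\le kb$. Hence $a\le k$, with equality exactly for the rectangle $\lambda=(b^k)$. The limit of $(y-b+k)^k\Phi_\mu(y)$ at this point is therefore $\chi^\lambda(\mu)$ times a nonzero number, which we can compute by the hook length formula.

It remains to evaluate this character, which we do by a divisibility argument as in~\cite{IPP}. By Frobenius's formula, $\chi^\lambda(\mu)$ is the coefficient of $\prod_{j=1}^k x_j^{b+k-j}$ in
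\[
\prod_{j<j'}(x_j-x_{j'})\prod_{i\in S}(x_1^{\mu_i}+\dots+x_k^{\mu_i}).
\]
Since $b$ and all $\mu_i$ are multiples of $2k$, the first product must contribute its monomial $\prod_j x_j^{k-j}$. Thus $\chi^\lambda(\mu)=k!\,\Sol(S)$, and Lemma~\ref{lem:interpol} yields the hardness of $\vec A$ and $\Wg$.
\end{proof}

\section{Classical and double Hurwitz numbers}\label{sec:hurwitz}

We now prove Theorems~\ref{thm:hurwitz} and~\ref{thm:double}. Membership in \sharpP{} is immediate for both. Fix a packing instance and an admissible prime $p$, and let
\[
\mu_i=u_i\quad\text{for items},\qquad \mu_j=p+1-v_j\quad\text{for bins}.
\]
Then $|\mu_B|=\beta(B)(p+1)+\delta(B)$ and $d=kp+k$. All parts of $\mu$ lie strictly between $k$ and $p$.

\begin{lemma}\label{lem:residue}
If $|\mu_B|\equiv j\pmod p$ with $0\le j\le k$, then $\delta(B)=0$ and $\beta(B)=j$. In particular, $p$ does not divide $|\mu_B|$ for any nonempty $B$, and $|\mu_B|=p+1$ holds if and only if $B$ is full.
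\end{lemma}
\begin{proof}
The number $\beta(B)+\delta(B)-j$ is divisible by $p$ and has absolute value at most $W+k<p$, so it is zero. Hence $|\delta(B)|\le k$. Since $2k$ divides $\delta(B)$, we get $\delta(B)=0$.
\end{proof}

\subsection{The leading coefficient at roots of unity}

Let $Q=q^p$. We will determine the first term in the expansion of $Z(\mu,\nu)$ in powers of $Q-1$ when $\nu$ has many parts $p$. For this we commute operators on the infinite wedge~\cite[\S2]{OP}, a technique that Johnson~\cite{Joh} developed for double Hurwitz numbers.

Consider the free $\Z[q^{\pm1}]$-module with one basis vector
\[
\ket\lambda=e_{\lambda_1}\wedge e_{\lambda_2-1}\wedge e_{\lambda_3-2}\wedge\cdots
\]
for each Young diagram $\lambda$. The \emph{degree} of $\ket\lambda$ is its number of boxes. We use the bilinear form in which this basis is orthonormal. For an integer $a\ne0$ and a power $Y$ of $q$, let $E_a(Y)$ act on wedge products by the Leibniz rule through $e_l\mapsto Y^le_{l+a}$. This operator raises the degree by $a$. We put $\alpha_a=E_a(1)$ and $\alpha_\mu=\prod_i\alpha_{\mu_i}$, and we define $\nabla\ket\lambda=q^{c(\lambda)}\ket\lambda$.

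\begin{fact}\label{fact:wedge}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\alpha_\mu\ket\emptyset=\sum_\lambda\chi^\lambda(\mu)\ket\lambda$, and $\alpha_{-a}$ is the adjoint of $\alpha_a$.
\item[(ii)] If $a$, $b$, and $a+b$ are nonzero, then $E_a(Y)\alpha_b-\alpha_bE_a(Y)=(Y^b-1)E_{a+b}(Y)$.
\item[(iii)] We have $\alpha_{-p}\nabla=Q^{-(p+1)/2}\,\nabla E_{-p}(Q)$.
\end{enumerate}
\end{fact}

Part (i) is the Murnaghan--Nakayama rule. Part (ii) is the commutation relation of~\cite[\S2]{OP} in our indexing. It can be checked on each $e_l$, as a correction term arises only for $a+b=0$. For (iii), note that replacing $e_l$ by $e_{l-p}$ removes boxes of contents $l-1,\dots,l-p$. Their sum is $pl-p(p+1)/2$.

\begin{lemma}\label{lem:lead}
Let $B\subseteq S$ be nonempty with $\delta(B)=0$, and put $\beta=\beta(B)$. Let $\nu$ consist of $\beta$ parts $p$ and the parts of some $\kappa\vdash\beta$. Then, in $\Z[q^{\pm1}]$,
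\[
Z(\mu_B,\nu)\equiv(Q-1)^{|B|}\cdot\beta!\,\Sol(B)\prod_{i\in B}\mu_i\cdot Z(1^\beta,\kappa)\pmod{(Q-1)^{|B|+1}}.
\]
\end{lemma}
\begin{proof}
By parts (i) and (iii) of Fact~\ref{fact:wedge},
\begin{equation}\label{eq:Zw}
Z(\mu_B,\nu)=Q^{-\beta(p+1)/2}\,\bigl(\alpha_\kappa\ket\emptyset,\ \nabla\xi\bigr),
\qquad\text{where }\xi=E_{-p}(Q)^\beta\,\alpha_{\mu_B}\ket\emptyset .
\end{equation}
The vector $\xi$ has degree $\beta$. Using (ii), we move the operators $\alpha_{\mu_i}$ to the left, one at a time. No index $0$ arises, because no subset of the parts sums to $p$. If $\alpha_{\mu_i}$ passes all $\beta$ operators $E$, it acts on a vector of degree $\beta-\mu_i<0$, and that term vanishes. Thus each $\alpha_{\mu_i}$ is absorbed by one of these operators, and
\begin{equation}\label{eq:xi}
\xi=\prod_{i\in B}(Q^{\mu_i}-1)\sum_{\varphi\colon B\to\{1,\dots,\beta\}}E_{L_1-p}(Q)\cdots E_{L_\beta-p}(Q)\ket\emptyset,
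\qquad\text{where }L_j=|\mu_{\varphi^{-1}(j)}|.
\end{equation}

We evaluate the sum modulo $Q-1$, where $E_a(Q)$ becomes $\alpha_a$. No subset of the parts sums to $2p$, so the operators $\alpha_{L_j-p}$ commute by (ii). If some $L_j<p$, we move $\alpha_{L_j-p}$ to the right, where it annihilates $\ket\emptyset$. In the remaining terms, all $L_j$ are at least $p+1$. Their sum is $\beta(p+1)$, so they all equal $p+1$. By Lemma~\ref{lem:residue}, there are $\beta!\,\Sol(B)$ such maps $\varphi$, and each contributes $\alpha_1^\beta\ket\emptyset$.

Finally, $(Q^{\mu_i}-1)/(Q-1)\equiv\mu_i\pmod{Q-1}$. Substituting~\eqref{eq:xi} into~\eqref{eq:Zw} proves the lemma.
\end{proof}

\subsection{Hardness of classical Hurwitz numbers}

\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}]
By~\eqref{eq:V}, we can write $V_\mu(q)=\sum_c a_cq^c$ with integers $a_c$ and $|c|\le\binom d2$. The equations
\[
\sum_c a_c\,c^r=d!\,H_r(\mu)\qquad\text{for }r=0,\dots,d(d-1)
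\]
form a Vandermonde system. An oracle for $H$ therefore gives us $V_\mu$. In the same way, an oracle for $A$ gives us $Z(\mu,1^d)$, which is the term for $\pi=\{S\}$ in~\eqref{eq:V}.

Suppose that $F\in\mathbb F_p[q^{\pm1}]$ is divisible by $(Q-1)^{3k}$. Reduce the quotient modulo $q^p-1$ to a polynomial of degree less than $p$, and let $\Lambda(F)$ be its coefficient of $q^{\binom k2}$. The map $\Lambda$ is linear and can be computed in polynomial time.

\begin{claim}\label{claim:lambda}
Modulo $p$, each term of~\eqref{eq:V} is divisible by $(Q-1)^{3k}$. Its value under $\Lambda$ is $k!\,\Sol(S)\prod_{i\in S}\mu_i$ if $\pi=\{S\}$, and zero otherwise.
\end{claim}
\begin{proof}
We have $d=kp+k$. By Lucas's theorem, the multinomial coefficient in~\eqref{eq:V} vanishes modulo $p$ unless the residues $|\mu_B|\bmod p$ sum to exactly $k$. In that case, Lemma~\ref{lem:residue} gives $\delta(B)=0$ for every $B\in\pi$.

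Fix such a block $B$, and let $\beta=\beta(B)$. The value of an integer-valued character at an element of order $p$ is congruent to its degree modulo $p$. Hence
\[
Z(\mu_B,1^{|\mu_B|})\equiv Z(\mu_B,\nu)\pmod p,
\]
where $\nu$ has $\beta$ parts $p$ and $\beta$ parts $1$. We apply Lemma~\ref{lem:lead} with $\kappa=1^\beta$ to every block. Since $\sum_B|B|=3k$, the term is divisible by $(Q-1)^{3k}$. Modulo $Q-1$, the quotient is a scalar multiple of
\[
\prod_{B\in\pi}Z(1^{\beta(B)},1^{\beta(B)}).
\]

The exponents in this product have absolute value at most $\sum_B\binom{\beta(B)}2\le\binom k2$. Since $p>k^2$, the integers of absolute value at most $\binom k2$ are distinct modulo $p$. All $\beta(B)$ are positive, so the exponent $\binom k2$ is not reached when $|\pi|\ge2$. For $\pi=\{S\}$, it is reached only by $\lambda=(k)$, with coefficient $1$. The scalar in this case is given by Lemma~\ref{lem:lead}.
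\end{proof}

Applying $\Lambda$ to either $V_\mu$ or $Z(\mu,1^d)$ thus yields $k!\,\Sol(S)\prod_i\mu_i$ modulo $p$. The factor $k!\prod_i\mu_i$ is invertible modulo $p$, so we obtain $\Sol(S)\bmod p$. Hardness follows from Lemma~\ref{lem:pack}.
\end{proof}

\subsection{Hardness of double Hurwitz numbers in genus zero}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $\nu$ have $k$ parts $p$ and one part $k$, so that $r=4k-1$. Suppose that $t_1\cdots t_r\sigma$ has type $\nu$. Each orbit of the group generated by $\sigma,t_1,\dots,t_r$ is a union of cycles of $\sigma$, and also a union of cycles of this product. An orbit that avoids the $k$-cycle of the product would have size divisible by $p$, contrary to Lemma~\ref{lem:residue}. Transitivity is therefore automatic. By Fact~\ref{fact:char}, the number $z_\nu D(\mu,\nu)$ is the $r$-th derivative of $Z(\mu,\nu)$ at $\theta=0$, where $q=e^\theta$.

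We apply Lemma~\ref{lem:lead} with $B=S$ and $\kappa=(k)$. Only hooks have a nonzero character at a $k$-cycle, so
\[
Z(1^k,(k))=\sum_{j=0}^{k-1}(-1)^j\binom{k-1}{j}q^{k(k-1-2j)/2}=(q^{k/2}-q^{-k/2})^{k-1}.
\]
Hence $(Q-1)^{3k}Z(1^k,(k))=p^{3k}k^{k-1}\theta^r+O(\theta^{r+1})$.

All derivatives at $\theta=0$ of $(Q-1)/p$ and of the elements of $\Z[q^{\pm1}]$ are integers. By the product rule, the error term in Lemma~\ref{lem:lead} contributes a multiple of $p^{3k+1}$. We conclude that
\[
z_\nu D(\mu,\nu)/p^{3k}\equiv r!\,k^{k-1}\,k!\prod_{i\in S}\mu_i\cdot\Sol(S)\pmod p .
\]
The factor in front of $\Sol(S)$ is invertible modulo $p$, which completes the reduction.
\end{proof}

\section{Intersection numbers}\label{sec:wk}

In this section, we prove Theorem~\ref{thm:wk}. No geometry is needed beyond the known identities that we recall first.

\subsection{Recursions and denominators}

Let $S$ be a finite set with an index $d_i$ and a variable $x_i$ for each $i\in S$. For $B\subseteq S$, we abbreviate $\tau_B=\prod_{i\in B}\tau_{d_i}$ and $X_B=\sum_{i\in B}x_i$. For nonempty $S$, define the polynomial
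\[
G_g(x_S)=\sum_{(d_i)_{i\in S}}\br{\tau_0\tau_0\tau_S}_g\prod_{i\in S}x_i^{d_i},
\qquad\text{with }G_{-1}=0.
\]

\begin{fact}[\cite{Wit,Kon,DVV,LX2}]\label{fact:wk}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\br{\tau_0^3}_0=1$ and $\br{\tau_1}_1=1/24$. All other intersection numbers satisfy
\begin{align*}
(2d+1)!!\,\br{\tau_d\tau_S}_g={}&\sum_{j\in S}\frac{(2d+2d_j-1)!!}{(2d_j-1)!!}\br{\tau_{d+d_j-1}\tau_{S\setminus\{j\}}}_g\\
&+\frac12\sum_{a+b=d-2}(2a+1)!!\,(2b+1)!!\Bigl(\br{\tau_a\tau_b\tau_S}_{g-1}+\sum_{\substack{I\sqcup J=S\\h+h'=g}}\br{\tau_a\tau_I}_h\br{\tau_b\tau_J}_{h'}\Bigr).
\end{align*}
\item[(ii)] The coefficients of $X_S\,G_g(x_S)$ are the numbers $\br{\tau_0^3\tau_S}_g$. If $2g-2+|S|>0$, then $G_g(x_S)/X_S^2$ is a polynomial, and its coefficients are the numbers $\br{\tau_S}_g$.
\item[(iii)] With $n=|S|$, we have $G_0(x_S)=X_S^{n-1}$ and
\begin{equation}\label{eq:kdv}
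(2g+n-1)\,G_g(x_S)=\frac{X_S^3}{12}\,G_{g-1}(x_S)+X_S\sum_{\{I,J\}\in\Part(S)}\ \sum_{h+h'=g}G_h(x_I)\,G_{h'}(x_J).
\end{equation}
The outer sum ranges over unordered partitions into two nonempty blocks.
\item[(iv)] The polynomial $G_g(x,y)$ is the homogeneous part of degree $3g+1$ of
\[
(x+y)\exp\Bigl(\frac{x^3+y^3}{24}\Bigr)\sum_{j\ge0}\frac{j!}{(2j+1)!}\Bigl(\frac{xy(x+y)}2\Bigr)^j.
\]
\end{enumerate}
\end{fact}

Part (i) is the Dijkgraaf--Verlinde--Verlinde recursion, with $(-1)!!=1$. Part (ii) is the string equation, and (iv) is Dijkgraaf's two-point formula. Equation~\eqref{eq:kdv} is the KdV equation $\partial_1U=U\partial_0U+\partial_0^3U/12$ for the generating function $U$ of the numbers $\br{\tau_0\tau_0\tau_S}_g$. Indeed, the dilaton equation turns the left side into $(2g+n)G_g$. On the right side, the term with the factor $\br{\tau_0^3}_0$ equals $G_g$, and (ii) applies to the other terms.

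\begin{lemma}\label{lem:member}
The function $8^{2g-2+n}\prod_i(2d_i+1)!!\cdot\br{\tau_{d_1}\cdots\tau_{d_n}}_g$ is in \sharpP.
\end{lemma}
\begin{proof}
In this normalization, the initial values in Fact~\ref{fact:wk}(i) are $8$ and $1$. The coefficients of the recursion become $8(2d_j+1)$ and $4$. Each step lowers the sum of the quantities $2g-2+n$ over all factors by one, and these quantities are positive for nonzero factors. A nondeterministic machine can therefore follow one term of the recursion in polynomial time, branching once for each unit of each coefficient and initial value.
\end{proof}

The next lemma is a special case of a result of Liu and Xu~\cite{LX1}. We include a short proof.

\begin{lemma}\label{lem:integral}
If $p\ge5$ is a prime with $p>2g+1$, then all intersection numbers of genus $g$ are $p$-integral.
\end{lemma}
\begin{proof}
We fix $p$ and use induction on $2g-2+n$. The two initial values are $p$-integral. If $2d_i+1<p$ for some $i$, we apply Fact~\ref{fact:wk}(i) with $d=d_i$, where $(2d+1)!!$ is invertible modulo $p$.

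Otherwise $6g-6+3n=\sum_i(2d_i+1)\ge n(2g+3)$, which forces $n\le2$. Then $2g+n-1<p$, so $G_g$ is $p$-integral by~\eqref{eq:kdv}. Division by the monic polynomial $X_S^2$ preserves this property, and we conclude with Fact~\ref{fact:wk}(ii).
\end{proof}

From now on, let $p=2m+1\ge5$ be a prime. The first pole at $p$ occurs in genus $m$, from the term $j=m$ in Fact~\ref{fact:wk}(iv). Thus $pG_m(x,y)$ is $p$-integral, and
\begin{equation}\label{eq:R}
p\,G_m(x,y)\equiv R(x,y):=\gamma\,(xy)^m(x+y)^{m+1}\pmod p,
\qquad\text{where }\gamma=\frac{m!}{2^m(p-1)!}.
\end{equation}
The number $\gamma$ is invertible modulo $p$.

\subsection{Poles of maximum order}

We now show that the poles of maximum order in higher genus are assembled entirely from copies of~\eqref{eq:R}.

\begin{proposition}\label{prop:pole}
Let $n=|S|$ and $0\le s<n<p$. Then $p^sG_{sm}(x_S)$ is $p$-integral, and
\[
p^s\,G_{sm}(x_S)\equiv\gamma^s\,X_S^{n-s-1}\prod_{i\in S}x_i^m\sum_{\substack{\pi\in\Part(S)\\|\pi|=n-s}}\ \prod_{B\in\pi}X_B^{(|B|-1)p-m}\pmod p .
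\]
\end{proposition}

Negative exponents occur only for singletons $B=\{i\}$, where they cancel against $x_i^m$.

\begin{proof}
We unfold~\eqref{eq:kdv} into a sum over trees. In this proof, a \emph{tree on $S$} is a rooted tree whose leaves are labeled bijectively by $S$ and whose inner nodes have one or two unordered children. Its \emph{genus} is the number of unary nodes.

For an inner node $a$, let $X_a$ be the sum of the variables at the leaves below $a$. Its \emph{weight} $w_a$ counts the inner nodes in the subtree rooted at $a$, with unary nodes counted twice. A unary node has the factor $X_a^3/(12w_a)$, and a binary node has the factor $X_a/w_a$. The \emph{value} of a tree is the product of these factors. By~\eqref{eq:kdv}, the polynomial $G_g(x_S)$ is the sum of the values of all trees on $S$ of genus $g$.

For $g=sm$, the root has weight
\[
2g+n-1=sp+(n-s-1)<(s+1)p<p^2 .
\]
Call an inner node \emph{critical} if $p$ divides its weight. Each critical node contributes exactly one factor $p$ to the denominator of the value, and the other nodes contribute none.

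Cut the tree at all critical nodes. Each critical node becomes the root of a \emph{critical piece} and leaves a leaf behind in the piece above it. There is also a \emph{top piece}, which is a single leaf if the root is critical. Every piece is itself a tree, whose leaves carry sums of variables. The weight of an inner node within its piece is positive and congruent to $w_a$ modulo $p$. The root weights of the pieces add up to the root weight of the whole tree, where a single leaf has weight zero.

The root weight of a critical piece is a positive multiple of $p$, so there are at most $s$ critical nodes. Hence $p^sG_g$ is $p$-integral. Modulo $p$, only trees with exactly $s$ critical nodes contribute. In such a tree, all critical pieces have root weight $p$, and the top piece has root weight $n-s-1$. Conversely, suppose that we assemble pieces with these root weights. Then the critical nodes are exactly the roots of the $s$ pieces of weight $p$, because every other inner node has weight between $1$ and $p-1$ within its piece.

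We group the contributing trees by their \emph{skeleton}, which records how the pieces and the elements of $S$ are nested. For a fixed skeleton, the pieces can be chosen independently. Consider a critical piece whose $b$ leaves carry the sums $Y_1,\dots,Y_b$. Its genus $h$ satisfies $2h+b-1=p$, so $b$ is even. In the whole tree, its root has weight $jp$, where $j<p$ is the number of critical nodes at or below that root. We assign one of the $s$ factors $p$ to this piece and sum over all choices for the piece. The result is congruent to
\[
\frac1j\cdot p\,G_h(Y_1,\dots,Y_b)\pmod p .
\]
If $b\ge4$, then $2h+1<p$, and this vanishes by Lemma~\ref{lem:integral}. If $b=2$, it equals $R(Y_1,Y_2)/j$.

Only skeletons in which all critical pieces have two leaves remain. These are the forests of binary trees on $S$ with $s$ inner nodes, and hence with $n-s$ trees. At each inner node of such a forest, $j$ is the number of leaves below it minus one. The top piece has $n-s$ leaves and weight $n-s-1$. It therefore has genus zero, and its choices sum to $X_S^{n-s-1}$. We obtain
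\begin{equation}\label{eq:forest}
p^sG_{sm}(x_S)\equiv X_S^{n-s-1}\sum_{|\pi|=n-s}\ \prod_{B\in\pi}T(B)\pmod p,
\end{equation}
where $T(B)=1$ for singletons, and otherwise
\[
T(B)=\frac1{|B|-1}\sum_{\{I,J\}\in\Part(B)}R(X_I,X_J)\,T(I)\,T(J).
\]

\begin{claim}\label{claim:T}
We have $T(B)\equiv\gamma^{|B|-1}\,X_B^{(|B|-1)p-m}\prod_{i\in B}x_i^m\pmod p$.
\end{claim}
\begin{proof}
This holds for singletons. For $b=|B|\ge2$, induction and~\eqref{eq:R} give
\[
(b-1)\,T(B)\equiv\gamma^{b-1}X_B^{m+1}\prod_{i\in B}x_i^m\sum_{\{I,J\}}\bigl(X_I^{|I|-1}X_J^{|J|-1}\bigr)^p.
\]
The case $g=0$ of~\eqref{eq:kdv} states that $\sum_{\{I,J\}}X_I^{|I|-1}X_J^{|J|-1}=(b-1)X_B^{b-2}$. Taking $p$-th powers is additive modulo $p$, so the sum in the display is congruent to $(b-1)X_B^{(b-2)p}$. Finally, $(b-2)p+m+1=(b-1)p-m$.
\end{proof}

Substituting Claim~\ref{claim:T} into~\eqref{eq:forest} proves the proposition.
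\end{proof}

\subsection{Hardness of intersection numbers}

It remains to choose a monomial whose coefficient in Proposition~\ref{prop:pole} selects the partitions into full sets.

\begin{proof}[Proof of Theorem~\ref{thm:wk}]
Membership in \sharpP{} is Lemma~\ref{lem:member}. For hardness, let $S$ be a packing instance, and let $p=2m+1$ be admissible, so that $m\ge5W$. Define
\[
e_i=u_i\quad\text{for items},\qquad e_j=p+(m+2-v_j)\quad\text{for bins}.
\]
Let $d_i=m+e_i$ for all $i\in S$, and let $g=2km$. We query the oracle for $\br{\tau_0^3\tau_S}_g$. Fact~\ref{fact:wk}(ii) and Proposition~\ref{prop:pole}, with $n=3k$ and $s=2k$, give
\begin{equation}\label{eq:coef}
p^{2k}\br{\tau_0^3\tau_S}_g\equiv\gamma^{2k}\sum_{|\pi|=k}\ \Bigl[\prod_{i\in S}x_i^{e_i}\Bigr]\ X_S^k\prod_{B\in\pi}X_B^{(|B|-1)p-m}\pmod p,
\end{equation}
where the brackets extract a coefficient.

Fix $\pi$, and expand $X_S^k=(\sum_{B\in\pi}X_B)^k$ into products $\prod_BX_B^{j_B}$ with $0\le j_B\le k$. For such a product to contribute, each block $B$ must satisfy
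\begin{equation}\label{eq:block}
\Bigl[\prod_{i\in B}x_i^{e_i}\Bigr]\ X_B^{(|B|-2)p+(m+1+j_B)}\not\equiv0\pmod p.
\end{equation}

\begin{claim}\label{claim:full}
Condition~\eqref{eq:block} implies that $B$ is full and $j_B=1$.
\end{claim}
\begin{proof}
If $B=\{i\}$, the exponent is $j_B-m<0<e_i$, and the coefficient is zero. If $|B|\ge2$, a nonzero coefficient is a multinomial coefficient with lower entries $e_i$. In base $p$, the last digit of its upper entry is $m+1+j_B$. The last digits of its lower entries are $u_i$ for items and $m+2-v_j$ for bins. By Lucas's theorem,
\[
\beta(B)(m+2)+\delta(B)=m+1+j_B .
\]
Since $|\delta(B)|\le W$ and $|j_B-1|\le k$, while $m>W+k$, this forces $\beta(B)=1$. Then $\delta(B)=j_B-1$ is a multiple of $2k$ of absolute value at most $k$, so it is zero.
\end{proof}

Conversely, let $B$ be full, with item sizes $u,u'$ and capacity $v=u+u'$, and let $j_B=1$. The coefficient in~\eqref{eq:block} is then
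\[
\binom{p+m+2}{p+m+2-v,\ u,\ u'}\equiv\frac{(m+2)!}{(m+2-v)!\;u!\;u'!}\pmod p .
\]
The product $\prod_BX_B$ occurs $k!$ times in the expansion of $X_S^k$. Hence every partition into full sets contributes the same amount to~\eqref{eq:coef}, and
\[
p^{2k}\br{\tau_0^3\tau_S}_g\equiv\frac{\gamma^{2k}\,k!\,\bigl((m+2)!\bigr)^k}{\prod_i u_i!\ \prod_j(m+2-v_j)!}\cdot\Sol(S)\pmod p .
\]
All factorials here have arguments less than $p$, so the fraction is invertible modulo $p$. The query has size polynomial in $p$ and yields $\Sol(S)\bmod p$. Together with Lemma~\ref{lem:pack}, this proves the theorem.
\end{proof}

\end{document}
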